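\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amsthm,amssymb,algorithm,algorithmic,hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\hba}{\hat{\mathbf{a}}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bX}{\mathbf{X}}
\DeclareMathOperator{\emd}{EMD}
\DeclareMathOperator{\opt}{OPT}
\DeclareMathOperator{\ch}{children}
\DeclareMathOperator{\Lap}{Lap}
\DeclareMathOperator{\vol}{Vol}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]

\title{Differentially Private Heatmaps by Proportional Splitting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the problem of privately averaging $n$ distributions on the unit square, with error measured in Earth Mover's Distance. Ghazi et al.\ showed that the optimal additive error, relative to the best $k$-sparse approximation of the average, is $\Theta(\sqrt{k}/(\eps n))$. Their algorithm and its analysis rest on compressed sensing.

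We give a short, self-contained proof of their theorem. The algorithm divides the mass of each quadtree cell among its children in proportion to their noisy counts, and the analysis is one telescoping sum followed by a count of cells.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Differential privacy (DP)~\cite{DMNS06} allows aggregate statistics to be published while limiting what they reveal about any one user. A heatmap of check-ins or of gaze positions is such a statistic: it is a smoothed picture of the average of the users' distributions. Ghazi, He, Kohlhoff, Kumar, Manurangsi, Navalpakkam, and Valliappan~\cite{GHK23} proposed estimating this average in Earth Mover's Distance (EMD), and they determined the best possible error when the average is close to sparse. The purpose of this paper is to prove their theorem more simply.

\subsection{Our Results}

\paragraph{Sparse Aggregation under EMD.}
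The input consists of distributions $\bp_1,\dots,\bp_n$ on a grid in $[0,1)^2$, one per user, with average $\ba$. Let $\opt_k(\ba)$ be the least EMD between $\ba$ and a distribution supported on at most $k$ points. Following~\cite{GHK23}, a distribution $\hba$ is called a \emph{$(\lambda,\kappa)$-approximation} if
\[
\emd(\hba,\ba)\le \lambda\cdot\opt_k(\ba)+\kappa .
\]

\begin{theorem}[Informal; \cite{GHK23}]\label{thm:informal}
For every $\lambda\in(0,1)$, a $\big(\lambda,O(\frac{\sqrt k}{\lambda\eps n})\big)$-approximation can be computed under $\eps$-DP with probability $0.99$. For constant $\lambda$, additive error $o(\frac{\sqrt k}{\eps n})$ is impossible, even with probability $0.1$.
\end{theorem}

We prove the upper bound in Section~\ref{sec:algo} and the lower bound in Appendix~\ref{app:lb}. We use only the basic properties of DP and the dual formula for EMD. As in~\cite{GHK23}, the error does not depend on the resolution of the grid, and the data are accessed only through non-adaptive Laplace mechanisms. Our reconstruction step is different from theirs: it is a single pass over the quadtree. As a by-product, Appendix~\ref{app:lb} also shows that the factor $1/\lambda$ is necessary.

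\subsection{Overview of Techniques}

The proof in~\cite{GHK23} adds noise to the counts of all quadtree cells, keeps the heaviest cells of each level, solves a linear program, and normalizes the solution. To analyze this, it proves a noise-robust $\ell_1$ recovery lemma for tree-sparse vectors. It then combines that lemma with the model-alignment lemma of Indyk and Price~\cite{IP11}, an embedding of the EMD norm into $\ell_1$~\cite{IT03}, and a bound on the cost of normalization.

We keep the noisy counts and the geometric division of the privacy budget, and replace what comes after them. We start with mass one at the root and split it downward in proportion to the noisy counts, so the output is automatically a distribution.

To bound its error against a Lipschitz test function $f$, we average $f$ over each cell \emph{with respect to the output}. The error then telescopes into one term per cell. In each term, the true counts of the four children multiply four increments of these averages, and the same expression with the noisy counts is exactly zero. So every cell may be charged either for its mass or for the noise in its children, whichever we prefer.

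This choice is made only in the analysis, where we are free to use the $k$ optimal centers. Cells far from the centers are charged for their mass, which costs $\lambda\cdot\opt_k(\ba)$ in total. The other cells, $O(k/\lambda^2)$ per level, are charged for their noise. Thus the algorithm never has to identify the important cells, and no recovery lemma is needed.

For the lower bound, we compare the volume of a simplex with that of an $\ell_1$ ball directly, without first constructing a packing.

\subsection{Related Work and Discussion}

Our algorithm is essentially a real-valued version of the Private Measure Mechanism of He, Vershynin, and Zhu~\cite{HVZ23}, who list proportional splitting among their admissible consistency rules. They prove worst-case bounds by moving points between sibling cells and charging every cell for its noise. Zare Moayedi et al.~\cite{ZAYA26} analyze a pruned variant in which only occupied cells are charged, and He~\cite{He26} obtains intrinsic-dimension bounds through PrivTree. Hierarchical partitions also underlie the bounded-memory mechanism of~\cite{HCTX24} and the instance-optimal estimators of~\cite{FMST24}. To our knowledge, none of these works gives the guarantee of Theorem~\ref{thm:informal}.

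Several ingredients of our proof have earlier sources.
\begin{itemize}
\item Bounding a transport distance by comparing how two measures split each dyadic cell is due to Dereich, Scheutzow, and Schottstedt~\cite{DSS13}, who use a coupling. Lemma~\ref{lem:key} can be viewed as a dual, martingale form of that idea.
\item Separating cells by their distance to the centers is familiar from $k$-median coresets~\cite{HM04}, and it is the idea behind model alignment in~\cite{IP11}. We prove the form that we need in a few lines.
\item Privacy budgets that decay geometrically on both sides of a critical level come from~\cite{GHK23}.
\item The volume method for lower bounds is that of Hardt and Talwar~\cite{HT10}, and our hard inputs are modeled on those of~\cite{GHK23}.
\end{itemize}
Our contribution is the observation that proportional splitting already achieves the sparse guarantee, together with the cancellation that makes the proof short.

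\section{Notation and Preliminaries}
\label{sec:prelim}

Fix a resolution $\Delta=2^\ell$ and let $G_\Delta:=\{0,\frac1\Delta,\dots,\frac{\Delta-1}\Delta\}^2$. For a vector $\bp$ indexed by $G_\Delta$ and a set $c\subseteq G_\Delta$, put $\bp(c):=\sum_{x\in c}\bp(x)$. The point mass at $x$ is denoted by $\delta_x$. Throughout, $\bs:=\bp_1+\dots+\bp_n=n\ba$.

\subsection{Earth Mover's Distance (EMD)}

For distributions $\bp,\bp'$ on $G_\Delta$, $\emd(\bp,\bp')$ is the minimum of $\E\|X-X'\|_1$ over all couplings of $X\sim\bp$ and $X'\sim\bp'$. It is a metric. Kantorovich--Rubinstein duality (see~\cite{Vil09}) states that
\begin{equation}\label{eq:dual}
\emd(\bp,\bp')=\max_f\sum_{x\in G_\Delta}\big(\bp(x)-\bp'(x)\big)f(x),
\end{equation}
where $f$ ranges over the \emph{$1$-Lipschitz} functions, those with $|f(x)-f(x')|\le\|x-x'\|_1$ for all $x,x'$.

\subsection{Differential Privacy}

\begin{defn}[\cite{DMNS06}]
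An algorithm $\A$ is \emph{$\eps$-DP} if $\Pr[\A(\bX)\in O]\le e^\eps\Pr[\A(\bX')\in O]$ for all events $O$ and all datasets $\bX,\bX'$ that differ by the addition or removal of one user.
\end{defn}

The distribution $\Lap(b)$ has density $e^{-|t|/b}/(2b)$, and its mean absolute value is $b$.

\begin{lemma}[See~\cite{DR14}]\label{lem:dp}
If adding or removing a user changes a vector by at most $1$ in $\ell_1$ norm, then releasing it with independent $\Lap(1/\eps)$ noise in each coordinate is $\eps$-DP. Privacy parameters add under composition and do not increase under post-processing.
\end{lemma}

\section{Algorithm}
\label{sec:algo}

This section proves the upper bound, in the form stated in~\cite[Theorem 3.1]{GHK23}.

\begin{theorem}\label{thm:ub}
Let $\eps>0$, $\lambda\in(0,1)$, and $k\ge1$. Algorithm~\ref{alg:split} with $q=\lceil\log_2(10\sqrt k/\lambda)\rceil$ is $\eps$-DP, and on every input it returns a $\big(\lambda,O(\frac{\sqrt k}{\lambda\eps n})\big)$-approximation with probability at least $0.99$. The hidden constant is absolute.
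\end{theorem}

\subsection{The Algorithm}

For $0\le i\le\ell$, cut $[0,1)^2$ into $4^i$ half-open squares of side $2^{-i}$. The set $c$ of grid points in one such square is a \emph{level-$i$ cell}, and we write $h(c):=2^{-i}$. The cells form a tree whose root is $G_\Delta$ and whose leaves are the single points. Each \emph{internal} cell, meaning one of level less than $\ell$, is partitioned by its four children.

\begin{algorithm}[h]
\caption{\textsc{ProportionalSplit}}
\label{alg:split}
\begin{algorithmic}[1]
\STATE \textbf{Input:} the sum $\bs$ of the users' distributions
\STATE \textbf{Parameters:} $\eps>0$, $q\in\mathbb{N}$
\STATE $\hba(G_\Delta)\leftarrow1$
\FOR{$i=0,\dots,\ell-1$}
\STATE $\eps_i\leftarrow\frac{\eps}{5}\left(\frac23\right)^{|i-q|}$
\FOR{each level-$i$ cell $c$}
\STATE for $b\in\ch(c)$: draw $\nu(b)\sim\Lap(1/\eps_i)$ independently and set $y(b)\leftarrow|\bs(b)+\nu(b)|$
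\STATE for $b\in\ch(c)$: set $\hba(b)\leftarrow\hba(c)\cdot y(b)\big/\sum_{b'\in\ch(c)}y(b')$
\ENDFOR
\ENDFOR
\RETURN the values of $\hba$ at the leaves
\end{algorithmic}
\end{algorithm}

Almost surely every $y(b)$ is positive, and we assume this from now on. The output $\hba$ is then a distribution with full support, and the value assigned to a cell $c$ is indeed its mass $\hba(c)$. Given $\bs$, the algorithm takes $O(\Delta^2)$ arithmetic operations.

\subsection{Analysis}

The following lemma holds for each fixed value of the noise.

\begin{lemma}\label{lem:key}
The output of Algorithm~\ref{alg:split} satisfies
\[
n\cdot\emd(\ba,\hba)\le\sum_{c\text{ internal}}2h(c)\cdot\min\Big\{\bs(c),\sum_{b\in\ch(c)}|\nu(b)|\Big\}.
\]
\end{lemma}

\begin{proof}
Let $f$ attain the maximum in~\eqref{eq:dual} for $\emd(\ba,\hba)$, and let $F(c):=\sum_{x\in c}\hba(x)f(x)/\hba(c)$ be its $\hba$-average on the cell $c$. Telescoping along the path from the root to each point $x$ gives
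\[
n\cdot\emd(\ba,\hba)=\sum_{x}\bs(x)\big(F(\{x\})-F(G_\Delta)\big)
=\sum_{c\text{ internal}}\ \underbrace{\sum_{b\in\ch(c)}\bs(b)\big(F(b)-F(c)\big)}_{D(c)} .
\]
Both $F(b)$ and $F(c)$ are averages of values of $f$ on $c$, a set of diameter at most $2h(c)$. Hence $|F(b)-F(c)|\le2h(c)$, and so $D(c)\le2h(c)\,\bs(c)$.

Moreover, $F(c)$ is the average of the four values $F(b)$ with weights $\hba(b)$, which are proportional to $y(b)$. This means that $\sum_b y(b)(F(b)-F(c))=0$. Subtracting this from $D(c)$, and using $|\bs(b)-y(b)|\le|\nu(b)|$ (valid because $\bs(b)\ge0$), we get
\[
D(c)=\sum_{b\in\ch(c)}\big(\bs(b)-y(b)\big)\big(F(b)-F(c)\big)\le2h(c)\sum_{b\in\ch(c)}|\nu(b)|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ub}]
\textbf{Privacy Analysis.}
The cells of one level partition the grid, so one user changes their vector of counts by $1$ in $\ell_1$ norm. The output is a function of the noisy counts, and $\sum_i\eps_i\le\frac\eps5\sum_{j\in\mathbb Z}(2/3)^{|j|}=\eps$. Lemma~\ref{lem:dp} gives $\eps$-DP.

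\medskip\noindent\textbf{Utility Analysis.}
Let $K$ be the support of a distribution attaining $\opt_k(\ba)$, and let $d(x)$ be the $\ell_1$ distance from $x$ to $K$. Any coupling with that distribution moves the mass at $x$ by at least $d(x)$, so $\sum_x\ba(x)d(x)\le\opt_k(\ba)$. Call an internal cell $c$ \emph{near} if $d(x)\le4h(c)/\lambda$ for some $x\in c$, and \emph{far} otherwise. This classification does not depend on the noise.

In Lemma~\ref{lem:key}, we charge the far cells for their mass. The sides of the far cells containing a point $x$ are distinct powers of two, each less than $\lambda d(x)/4$, so they sum to at most $\lambda d(x)/2$. Therefore
\[
\sum_{c\text{ far}}2h(c)\,\bs(c)=\sum_x\bs(x)\sum_{\text{far }c\ni x}2h(c)\le\lambda\sum_x\bs(x)d(x)\le\lambda n\cdot\opt_k(\ba).
\]
Charging the near cells for their noise, we obtain
\[
\emd(\ba,\hba)\le\lambda\cdot\opt_k(\ba)+\frac{\xi}{n},
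\qquad\text{where}\quad
\xi:=\sum_{c\text{ near}}2h(c)\sum_{b\in\ch(c)}|\nu(b)| .
\]
A near cell of level $i$ meets one of the at most $k$ axis-parallel squares of side $8\cdot2^{-i}/\lambda$ centered at the points of $K$. So level $i$ has at most $k(8/\lambda+2)^2\le100k/\lambda^2\le4^q$ near cells, and of course at most $4^i$. Since $2^{-i}\min\{4^i,4^q\}=2^{q-|i-q|}$,
\[
\E[\xi]\le\sum_{i=0}^{\ell-1}2^{q-|i-q|}\cdot\frac{8}{\eps_i}
\le\frac{40\cdot2^q}{\eps}\sum_{j\in\mathbb Z}\Big(\frac34\Big)^{|j|}
=\frac{280\cdot2^q}{\eps}=O\Big(\frac{\sqrt k}{\lambda\eps}\Big).
\]
By Markov's inequality, $\xi\le100\,\E[\xi]$ with probability at least $0.99$.
\end{proof}

\section{Discussions and Future Directions}

The parameters $k$ and $\lambda$ enter Algorithm~\ref{alg:split} only through $q$, the level that receives the largest share of the privacy budget. It would be interesting to know whether a single choice of mechanism can satisfy Theorem~\ref{thm:ub} for all $k$ with no loss in the error. We have not tried to optimize constants, and we have not compared proportional splitting experimentally with the reconstruction procedure of~\cite{GHK23}.

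\appendix

\section{A Matching Lower Bound}
\label{app:lb}

We now prove the second half of Theorem~\ref{thm:informal}. The hypotheses $k\ge\eps$ and $n\ge k/\eps$ are those of~\cite[Theorem C.1]{GHK23}, which also requires a sufficiently fine grid.

\begin{theorem}\label{thm:lb}
Let $\eps>0$, let $k\ge\eps$ and $n\ge k/\eps$ be integers, and suppose that $\Delta^2\ge\max\{k,2\}$. In each of the following cases, no $\eps$-DP algorithm returns a $(\lambda,\kappa)$-approximation with probability at least $0.1$ on every input with $n$ users:
\begin{enumerate}
\item[(i)] $k\ge2$, $\lambda>0$, and $\kappa=\frac{\sqrt k}{2400\,\eps n}$;
\item[(ii)] $k=1$, $\lambda\in(0,1)$, and $\kappa=\frac{r^{27}}{5\eps n}$, where $r:=(1-\lambda)/4$.
\end{enumerate}
\end{theorem}

Part (i) is the substance of the theorem. Part (ii) covers the degenerate case $k=1$ in the range of $\lambda$ that appears in Theorem~\ref{thm:informal}; we make no claim for $k=1$ and $\lambda\ge1$.

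\begin{proof}
Suppose that $\A$ is such an algorithm. Put $m:=\lfloor k/\eps\rfloor$ and $\mu:=m/n$, so that $1\le m\le n$ and $\mu\ge k/(2\eps n)$. Let $z_0$ be the origin, and let $\bX_*$ consist of $n-m$ users holding $\delta_{z_0}$. Given a family of distributions $\bp_u$, let $\bX_u$ be $\bX_*$ together with $m$ users holding $\bp_u$. Its average is $\ba_u=(1-\mu)\delta_{z_0}+\mu\bp_u$. Let $B_u$ be the set of $(\lambda,\kappa)$-approximations of $\ba_u$. Applying the definition of DP $m$ times gives, for every $u$,
\begin{equation}\label{eq:group}
\Pr[\A(\bX_*)\in B_u]\ge e^{-\eps m}\Pr[\A(\bX_u)\in B_u]\ge0.1\,e^{-k}.
\end{equation}

(i) Let $t$ be the least power of two with $t^2\ge k$, so $t<2\sqrt k$ and $G_t\subseteq G_\Delta$. Choose distinct points $z_1,\dots,z_{k-1}\in G_t\setminus\{z_0\}$. For $u$ in the simplex $U:=\{u\in\R_{\ge0}^{k-1}:\|u\|_1\le1\}$, let $\bp_u$ put mass $u_j$ on $z_j$ and the remaining mass on $z_0$. Then $\opt_k(\ba_u)=0$, so $B_u$ is the EMD ball of radius $\kappa$ around $\ba_u$.

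Any coupling of $\ba_u$ and $\ba_v$ moves mass at least $\frac12\|\ba_u-\ba_v\|_1\ge\frac\mu2\|u-v\|_1$, and moves it a distance of at least $1/t$. If $B_u$ and $B_v$ intersect, it follows that
\[
\|u-v\|_1\le\frac{2t}{\mu}\emd(\ba_u,\ba_v)\le\frac{4t\kappa}{\mu}\le\frac1{150}.
\]
Thus, for any fixed output $\hba$, the set $\{u:\hba\in B_u\}$ lies in an $\ell_1$ ball of radius $1/150$. Such a ball consists of $2^{k-1}$ reflected copies of $U/150$, so its volume is $75^{-(k-1)}\vol(U)$. Now draw $u$ uniformly from $U$, independently of $\A(\bX_*)$. By~\eqref{eq:group} and Fubini's theorem,
\[
0.1\le e^k\Pr_{u,\A}[\A(\bX_*)\in B_u]\le e^k\cdot75^{-(k-1)}\le(e^2/75)^{k-1}<0.1,
\]
which is absurd.

(ii) Take $\bp_u=(1-u)\delta_{z_0}+u\,\delta_{(1/2,0)}$ for $u\in\{1,r,\dots,r^{27}\}$. Then $\opt_1(\ba_u)\le\mu u/2$ and $\emd(\ba_u,\ba_v)=\mu|u-v|/2$. If $B_u$ and $B_v$ intersected for some $u>v$, the triangle inequality would give
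\[
(1-\lambda)u-(1+\lambda)v\le4\kappa/\mu<2r^{27}.
\]
But $v\le ru$ and $u\ge r^{26}$, so the left side is at least $4ru-2ru\ge2r^{27}$. Hence the $28$ sets $B_u$ are disjoint. This contradicts~\eqref{eq:group}, because $28\cdot0.1/e>1$.
\end{proof}

\paragraph{The Dependence on $\lambda$.}
The same inputs show that the factor $1/\lambda$ in Theorem~\ref{thm:ub} is needed as $\lambda\to0$. Let $w:=\lfloor k/(19200\lambda)^2\rfloor$, and suppose that $w\ge\max\{2,k,\eps\}$, $n\ge w/\eps$, and $\Delta^2\ge w$. By the proof of (i) with $w$ in place of $k$, every $\eps$-DP algorithm has EMD error above $\sqrt w/(2400\eps n)$ with probability more than $0.9$ on some $\bX_u$.

On that input, the mass away from the origin is at most $w/(\eps n)$. Round it down to $G_{t'}$, where $t'$ is the largest power of two with $t'^2\le k$. Each point moves by at most $2/t'\le4/\sqrt k$, so
\[
\lambda\cdot\opt_k(\ba_u)\le\frac{4\lambda w}{\eps n\sqrt k}\le\frac{\sqrt w}{4800\,\eps n}.
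\]
Therefore any algorithm that returns a $(\lambda,\kappa)$-approximation with probability $0.1$ must have $\kappa>\frac{\sqrt w}{4800\,\eps n}=\Omega\big(\frac{\sqrt k}{\lambda\eps n}\big)$.

\end{document}
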